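\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\def\P{{\mathbb P}}
\def\Z{{\mathbb Z}}
\def\O{{\mathcal O}}
\def\E{{\mathcal E}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Sing}{Sing}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Coro}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Ex}[Thm]{Example}
\newtheorem{Remk}[Thm]{Remark}

\begin{document}

\title[Quadrics through manifolds of small codimension]{Algebraic independence of the quadrics through a manifold of small codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X\subset\P^N$ be a nondegenerate complex projective manifold of dimension $n$ and codimension $c$. Hartshorne's conjecture predicts that, for $n>2c$, linearly independent quadrics containing $X$ are algebraically independent. We prove this prediction with no hypothesis on the ideal of $X$. In fact it holds for $n\ge2c-1$ with exactly two exceptions, the spinor tenfold and its general hyperplane section. If the secant lines of $X$ fill $\P^N$, it holds already for $n\ge c+2\lceil\log_2c\rceil$.

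For $n\ge2c-1$ this determines the algebra of twisted symmetric differentials generated by the quadrics. It also shows that $X$ lies on at most $2c$ independent quadrics, and we classify the manifolds lying on $2c$ or $2c-1$ of them.
\end{abstract}

\maketitle

\section*{Introduction}

Throughout, $X\subsetneq\P^N$ is a smooth, irreducible, nondegenerate complex projective variety of dimension $n$ and codimension $c$, briefly a \textit{manifold}. We put $I_2=H^0(\mathcal I_X(2))$ and write $SX$ for the secant variety. We say that \textit{the quadrics of $X$ are algebraically independent} if a basis of $I_2$ is.

According to Hartshorne's conjecture \cite{Ha}, $X$ should be a complete intersection when $n>2c$. Its quadrics would then be algebraically independent. Landsberg \cite{La} studied the quadrics through $X$ by means of the second fundamental form, and proved that $X$ is a complete intersection if its ideal is generated by quadrics and $n\ge3c-2$. For manifolds defined by quadrics, the full range was reached in \cite{IR}.

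\begin{Thm}[Ionescu, Russo]
If $X$ is scheme-theoretically cut out by quadrics and $n>2c$, then $X$ is a complete intersection.
\end{Thm}

The proof uses the lines on $X$. An arbitrary manifold need not contain a line, and the base locus of its quadrics may be larger than $X$ and singular.

The same question arises for symmetric differentials. Restricting a quadric to the tangent spaces of $X$ defines a homomorphism
$$\mu:\Sym(I_2)\longrightarrow\bigoplus_{k\ge0}H^0\big(X,S^k\Omega_X(k)\big).$$
Bogomolov and De Oliveira \cite{BO} related the target to the quadrics of $X$ in the range $n>\frac23(N-1)$, that is, $n\ge2c-1$. The following is proved in \cite{OL}; see also \cite{Et}.

\begin{Thm}[De Oliveira, Langdon]
Let $n\ge\max\{2c-1,3\}$. If $X$ is a complete intersection or $c=2$, then $\mu$ is an isomorphism.
\end{Thm}

In this range the tangent spaces of $X$ cover $\P^N$, so $\ker\mu$ is the ideal of algebraic relations among the quadrics. We determine it for every manifold with $n\ge2c-1$: it is zero, except for the spinor tenfold and its general hyperplane section (Theorem \ref{main}). As a consequence, Castelnuovo's bound $\dim I_2\le\binom{c+1}2$ improves to $\dim I_2\le2c$ (Corollary \ref{count}). We do not prove that $\mu$ is surjective. Nor do we reach the bound $\dim I_2\le c$ that Hartshorne's conjecture would give for $n>2c$.

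A relation produces a quadric through $X$ which is singular at a general point $p\in\P^N$. Using the second fundamental form, we show that all tangent spaces through $p$ are maximal isotropic modulo the vertex of this quadric. This forces its rank to be divisible by a large power of $2$ (Theorem \ref{div}). The result is an analogue of Russo's divisibility property for manifolds with quadratic entry locus \cite{Ru}. The idea of obtaining such a divisibility from topological $K$-theory is due to Nash \cite{Na}, and Chern class computations on entry loci go back to Fujita and Roberts \cite{FR}. Our entry loci need not be quadrics, and the integrality comes from the Barth--Larsen theorem instead.

\section{Preliminaries}

Write $\P^N=\P(V)$. We use the same letter for a point and for a vector representing it. Let $T_x\subset V$ be the $(n+1)$-dimensional tangent space at $x$ to the cone over $X$. For a possibly singular variety $Y$, we write $T_yY$ for the Zariski tangent space to its cone. A quadric $Q$ is regarded as a symmetric bilinear form, with vertex $\P(\ker Q)$. We set
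$$\delta=2n+1-N=n-c+1,$$
which is the secant defect of $X$ when $SX=\P^N$.

We need three classical results. For the first two see \cite[Chapters I and II]{Za} and \cite{FH}, and for the third see \cite{Lr} and \cite[\S3.2]{Lz}.

\begin{Thm}[Zak's theorem on tangencies]\label{zak}
Let $Y$ be an irreducible nondegenerate projective variety of codimension $e\ge1$. If a hyperplane contains $T_yY$ for all $y$ in a closed subvariety $Z\subset Y$, then $\dim Z\le e-1$.
\end{Thm}

\begin{Thm}[Zak; Fulton, Hansen]\label{fill}
If $n\ge2c-3$, then $SX=\P^N$. If $SX=\P^N$ and $\delta\ge1$, then the spaces $T_x$ cover $V$.
\end{Thm}

\begin{Thm}[Barth, Larsen]\label{BL}
We have $\pi_i(\P^N,X)=0$ for $i\le\delta$, and $H^i(\P^N,\Z)\simeq H^i(X,\Z)$ for $i\le\delta-1$. If $\delta\ge3$, then $\O_X(1)$ generates the Picard group of $X$.
\end{Thm}

\begin{Lem}\label{rank}
Every nonzero $Q\in I_2$ has rank at least $\delta+2$.
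\end{Lem}

\begin{proof}
Projection from the vertex maps $X$ into a quadric of dimension $\rk Q-2$. For general $x\in X$, the hyperplane $Q(x,\cdot)=0$ is tangent to $X$ along the fibre through $x$. Theorem \ref{zak} gives $n-\rk Q+2\le c-1$.
\end{proof}

Fix $x\in X$ and a complement $N_x$ of $T_x$ in $V$. Near $x$, the cone over $X$ has a parametrization
\begin{equation}\label{graph}
t\longmapsto x+t+f_2(t)+f_3(t)+\cdots,\qquad t\in T_x,
\end{equation}
where $f_i:T_x\to N_x$ is homogeneous of degree $i$. The symmetric bilinear map $II_x:T_x\times T_x\to N_x\simeq V/T_x$ with $II_x(t,t)=f_2(t)$ is the \textit{second fundamental form}. Rescaling $x$ gives $II_{\lambda x}=\lambda^{-1}II_x$.

For the rest of this section assume $SX=\P^N$ and $\delta\ge1$. Consider the projective bundle over $X$
$$\mathcal T=\{(x,p)\in X\times\P^N: p\in T_x\}$$
and its second projection $\tau$, which is surjective by Theorem \ref{fill}. The image of $d\tau$ at $(x,p)$ corresponds to $T_x+II_x(p,T_x)$. By generic smoothness, for general $p$ the locus
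$$\Pi_p=\tau^{-1}(p)=\{x\in X:p\in T_x\}$$
is smooth of pure dimension $\delta-1$, and
\begin{equation}\label{onto}
II_x(p,\cdot):T_x\to N_x\quad\text{is surjective for \textit{every} }x\in\Pi_p.
\end{equation}

Similarly, for general $p$, Terracini's lemma gives $T_x+T_y=V$ whenever $p=x+y$ with $x,y\in X$. The closure of the set of such points $x$ is the \textit{entry locus} $\Sigma_p$, which has pure dimension $\delta$. If $Q\in I_2$ and $p\in\ker Q$, then $Q(x,\cdot)=-Q(y,\cdot)$ vanishes on both $T_x$ and $T_y$. Hence
\begin{equation}\label{entry}
\Sigma_p\subset\P(\ker Q).
\end{equation}

The manifolds with quadratic entry locus and large defect are known \cite[Corollary 3.1]{Ru}.

\begin{Thm}[Russo]\label{russo}
Suppose that $\Sigma_p$ is a quadric for general $p$ and that $\frac n2<\delta<n$. Then $X$ is projectively equivalent to one of the following:
\begin{itemize}
\item[(a)] the Segre threefold $\P^1\times\P^2\subset\P^5$;
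\item[(b)] the Grassmannian $\mathbb G(1,4)\subset\P^9$ or its general hyperplane section;
\item[(c)] the spinor tenfold $S^{10}\subset\P^{15}$ or its general hyperplane section.
\end{itemize}
\end{Thm}

\begin{Remk}\label{span}
Let $c\ge2$ and $n\ge2c-1$, so that $\frac n2<\delta<n$. To apply Theorem \ref{russo} it suffices that $\Sigma_p$ lie in a $\P^{\delta+1}$. Indeed, $\Sigma_p$ is then a hypersurface of this space, and a general line of $\P^{\delta+1}$ through $p$ is a general secant line of $X$. By the trisecant lemma $\deg\Sigma_p=2$. This argument goes back to Scorza.
\end{Remk}

\section{Relations among the quadrics}

Suppose that a basis $q_1,\dots,q_b$ of $I_2$ is algebraically dependent, and let $\Psi$ be a nonzero homogeneous relation of least degree. Put
$$Q_p=\sum_i\partial_i\Psi\big(q_1(p),\dots,q_b(p)\big)\,q_i\in I_2.$$
The map $p\mapsto Q_p$ is polynomial and homogeneous. It is not identically zero, by the minimality of $\Psi$. Differentiating the relation gives
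\begin{equation}\label{sing}
Q_p(p,\cdot)=0.
\end{equation}

\begin{Thm}\label{div}
Assume that $SX=\P^N$, that $\delta\ge1$, and that the quadrics of $X$ are algebraically dependent. Then for general $p$ the rank of $Q_p$ is an even number $2r$, where
$$\frac{\delta+2}2\le r\le c-1\qquad\text{and}\qquad 2^{\lfloor(\delta-1)/2\rfloor}\ \text{divides}\ r.$$
\end{Thm}

\begin{proof}
Fix a general $p$ and put $Q=Q_p$, $U=\ker Q$ and $W=V/U$. Then $Q$ is nondegenerate on $W$. Let $E_x$ be the image of $T_x$ in $W$.

\smallskip
\textit{Step 1. For every $x\in\Pi_p$ we have $x\in U$ and $E_x=E_x^\perp$, and $II_x(p,\cdot)$ induces an isomorphism $E_x\to W/E_x$.}

Substitute \eqref{graph} into $Q$. The terms of degrees one and two give
$$Q(x,u)=0,\qquad Q(u,v)+2Q(x,II_x(u,v))=0\qquad(u,v\in T_x).$$
Taking $u=p$ and using \eqref{onto}, we find $x\in U$. It follows that $T_x$ is isotropic. The terms of degrees three and four now read
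\begin{equation}\label{34}
Q(t,f_2(t))=0,\qquad Q(f_2(t),f_2(t))+2Q(t,f_3(t))=0.
\end{equation}
Set $T'=T_x\cap U$ and $N'=N_x\cap T_x^\perp$, so that $T_x^\perp=T_x\oplus N'$. Polarizing the first identity gives
$$Q(u,II_x(v,w))+Q(v,II_x(w,u))+Q(w,II_x(u,v))=0.$$
This shows that $II_x(T',T')\subset N'$. With $w=p$, it also shows that the form $\omega(u,v)=Q(u,II_x(p,v))$ on $T_x$ is skew-symmetric. By \eqref{onto} its left kernel is $T'$, and therefore so is its right kernel. In other words,
\begin{equation}\label{kernel}
II_x(p,v)\in N'\iff v\in T'.
\end{equation}
Together with \eqref{onto}, this says that $f_2:T'\to N'$ has surjective differential at $p$, and hence dense image. The second identity in \eqref{34}, applied to $t\in T'$, now shows that $N'$ is isotropic. So $T_x^\perp$ is isotropic, which means that $E_x=E_x^\perp$. Finally, \eqref{onto} and \eqref{kernel} give the isomorphism
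$$E_x=T_x/T'\longrightarrow N_x/N'=W/E_x.$$

\smallskip
\textit{Step 2. The inequalities.}

By Step 1, $\rk Q=2r$ with $r=\dim E_x=c-\dim N'$. As $X$ is not linear, $f_2(p)\ne0$ for general $(x,p)\in\mathcal T$. Thus $N'\neq0$ and $r\le c-1$. The lower bound is Lemma \ref{rank}.

\smallskip
\textit{Step 3. The divisibility.}

The spaces $E_x$ form a vector bundle $E$ on $\Pi_p$. Since $II_x$ is homogeneous of degree $-1$ in $x$, Step 1 gives an exact sequence
$$0\to E\to W\otimes\O_{\Pi_p}\to E(1)\to0.$$
If $h$ denotes the hyperplane class of $X$, then on $\Pi_p$
\begin{equation}\label{ch}
\ch(E)=\frac{2r}{1+e^h}.
\end{equation}
Now let $p$ vary. Let $T$ be the pull-back to $\mathcal T$ of the bundle with fibres $T_x$, and let $e_0$ be the degree of $p\mapsto Q_p$. The rule $u\mapsto Q_p(u,\cdot)$ defines a map $T\to V^*\otimes\tau^*\O(e_0)$, which has constant rank $r$ near a general fibre $\Pi_p$. Its image $\E$ is thus locally free near $\Pi_p$ and restricts to $E$. Being a coherent sheaf on a projective manifold, $\E$ has a class in the topological $K$-group of $\mathcal T$.

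Put $m=\lfloor(\delta-1)/2\rfloor$ and $\xi=c_1(\tau^*\O(1))$. By Theorem \ref{BL} and the projective bundle formula, $\ch_j(\E)$ is a polynomial in $h$ and $\xi$ for $j\le m$. On $\Pi_p$ we have $\xi=0$ and $h^j\ne0$, since $j\le\dim\Pi_p$. The coefficient of $h^j$ in this polynomial is therefore the one given by \eqref{ch}.

Since $2m\le\delta$, Theorem \ref{BL} allows us to deform a linear embedding $\P^m\subset\P^N$ to a continuous map $\P^m\to X$. The pull-back of the bundle with fibres $T_x$ has rank $n+1>m$, so it has a nowhere vanishing continuous section. This section gives a lift $g:\P^m\to\mathcal T$ with $g^*\xi=0$, and $g^*h$ is the hyperplane class. Writing $y=e^{g^*h}-1$, we get
$$\ch(g^*\E)=\frac{2r}{2+y}=r\sum_{j=0}^m\Big(-\frac y2\Big)^j.$$
The Chern character identifies $K^0(\P^m)$ with $\Z[y]/(y^{m+1})$. Hence $2^m$ divides $r$.
\end{proof}

When $n\ge2c-1$, these conditions leave one case besides the spinor examples. We exclude it by showing that all the quadrics $Q_p$ would be singular along a fixed line.

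\begin{Prop}\label{eleven}
The quadrics of a manifold of dimension $11$ in $\P^{17}$ are algebraically independent.
\end{Prop}

\begin{proof}
Suppose not. Here $c=\delta=6$ and $SX=\P^{17}$, so $r=4$ by Theorem \ref{div}. We keep the notation of its proof; thus $\dim U=10$ and $\dim\Pi_p=5$.

\smallskip
\textit{Step 1. A sevenfold in $\P(U)$.}

Let $x\in\Pi_p$. Choose coordinates on $W$ with $Q=\sum_{i=1}^4l_il_i'$ and $E_x=\{l_1'=\dots=l_4'=0\}$. The $l_i$ have independent differentials on $X$ at $x$, and $\sum l_il_i'=0$ on $X$. So locally the $l_i'$ lie in the ideal of the $l_i$. Hence $X\cap\P(U)$ is smooth of dimension $7$ along $\Pi_p$.

Let $Y$ be an irreducible component of $X\cap\P(U)$ meeting $\Pi_p$. Its span contains $p\notin X$, so $Y$ is not linear. If $Y$ were a hypersurface in a $\P^8$, its intersection with the first polar of $p$ would be a subset of $\Pi_p$ of dimension at least $6$. Thus $Y$ is nondegenerate of codimension two in $\P(U)$.

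A point $o\in\Sing Y$ does not lie on $\Pi_p$, and $\dim T_oY\ge9$. Therefore
\begin{equation}\label{star}
T_oY=T_o\cap U\text{ is a hyperplane of $U$ not containing }p.
\end{equation}
The hyperplanes not containing $p$ form an affine space, so $T_oY$ is constant on each component of $\Sing Y$. Theorem \ref{zak} gives $\dim\Sing Y\le1$. A general $\P^7$ then cuts $Y$ in a manifold of dimension $5$. By Lemma \ref{rank}, every quadric of $\P(U)$ containing $Y$ has rank at least $6$.

\smallskip
\textit{Step 2. A quadric of rank $8$ containing $Y$.}

For $w\in V$, let $Q'_w\in I_2$ be the derivative of $p\mapsto Q_p$ in the direction $w$. It vanishes on $U\times U$, because the rank of $Q_p$ is locally constant. We obtain linear maps
$$\varphi_w:U\to W^*,\qquad u\mapsto Q'_w(u,\cdot),$$
and $\varphi_w(p)=-Q(w,\cdot)$ by \eqref{sing}. Let $\langle\,,\rangle$ be the form on $W^*$ dual to $Q$, and put $q_w(u)=\langle\varphi_wu,\varphi_wu\rangle$. Then $\rk q_w\le8$ and $q_w(p)=Q(w,w)$. For general $y\in Y$ the space $E_y$ is isotropic of dimension $4$, and $\varphi_w(y)$ annihilates it. Hence $q_w$ vanishes on $Y$.

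A quadric of rank at least $5$ has a factorial coordinate ring. So the ideal of $Y$ is $(q,F)$, where $q$ is any nonzero quadric through $Y$ and $F$ has some degree $d\ge2$. In particular the closure $\Lambda$ of the set of points $[q_w]$ is a point or a line, and in the second case $d=2$. Consider
$$Z=\{([q],o):[q]\in\Lambda,\ o\in Y\cap\P(\ker q)\}.$$
Its fibre over $[q]$ is nonempty of dimension at least $8-\rk q\ge0$. At a point of $Z$ the variety $Y$ is singular and $T_oY=\ker dF_o$, so $dF_o(p)\ne0$ by \eqref{star}. Thus $dF_o(p)$ is a nowhere vanishing section of an ample line bundle on $Z$. This bundle is $\O(d-1)$ if $\Lambda$ is a point, and $\O(1,1)$ if $\Lambda$ is a line. Hence $Z$ is finite.

It follows that $\Lambda$ is a point $[q]$ and that $\rk q=8$. Normalizing $q(p)=1$, we have
\begin{equation}\label{comp}
\langle\varphi_wu,\varphi_wu\rangle=Q(w,w)\,q(u).
\end{equation}
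For general $w$ the kernel of $\varphi_w$ is therefore the two-dimensional space $K=\ker q$. So $K$ is the common kernel of $Q$ and of all the $Q'_w$.

\smallskip
\textit{Step 3. The space $K$ does not depend on $p$.}

Let $k=k(p)$ be a local holomorphic section of $K$. Differentiating $Q(k,\cdot)=0$ shows that $\partial_wk\in U$. Differentiating $Q'_w(k,\cdot)=0$ shows that
$$\varphi_w(\partial_{w'}k)=\varphi_{w'}(\partial_wk).$$
Let $w_1,w_2,w_3$ be orthonormal for $Q$, and let $\kappa_i\in U/K$ be the class of $\partial_{w_i}k$. By \eqref{comp}, each $\varphi_{w_i}$ is an isometry $U/K\to W^*$, and the maps $J_i=\varphi_{w_1}^{-1}\varphi_{w_i}$, $i=2,3$, are skew-symmetric and anticommute. The displayed symmetry gives $\kappa_i=J_i\kappa_1$ and $J_2\kappa_3=J_3\kappa_2$. Thus $J_2J_3\kappa_1=J_3J_2\kappa_1$, which forces $\kappa_1=0$. Since $w_1$ is an arbitrary unit vector, $K$ is constant.

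\smallskip
\textit{Step 4. Conclusion.}

Take general $x,y\in X$ and $p=x+y$. By Step 2 there is a singular point $o$ of $Y$ on the fixed line $\P(K)$. By \eqref{entry} and \eqref{star}, the vectors $x$ and $y$ are linearly dependent modulo $T_o$. Hence $X$ is covered either by the spaces $\P(T_o)$, or by the spaces $\P(T_o+\langle x\rangle)$ with $x$ fixed, where $o$ runs through $X\cap\P(K)$.

These are families of dimension at most one, so some linear space of codimension at least $5$ contains a divisor of $X$. But $\O_X(1)$ generates the Picard group. A divisor contained in a hyperplane is therefore the whole hyperplane section, and it lies in no other hyperplane. This is a contradiction.
\end{proof}

We can now prove the main result.

\begin{Thm}\label{main}
Let $X\subset\P^N$ be a manifold of dimension $n$ and codimension $c$.
\begin{itemize}
\item[(i)] If $n\ge2c-1$, the quadrics of $X$ are algebraically independent, unless $X$ is the spinor tenfold $S^{10}\subset\P^{15}$ or its general hyperplane section. In these two cases the relations are generated by one quadratic form.
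\item[(ii)] If $SX=\P^N$ and $n\ge c+2\lceil\log_2c\rceil$, the quadrics of $X$ are algebraically independent.
\end{itemize}
In particular they are algebraically independent whenever $n>2c$.
\end{Thm}

\begin{proof}
In both cases $SX=\P^N$ and $\delta\ge1$. Suppose that there is a relation. Let $r$ be as in Theorem \ref{div} and put $m=\lfloor(\delta-1)/2\rfloor=\lfloor(n-c)/2\rfloor$. Then $2^m\le r<c$, which proves (ii).

In case (i) we have $\delta\ge c\ge r+1$. So $2r\ge\delta+2\ge r+3$, which gives $r\ge3$ and $\delta\ge4$. Then $r$ is even, so $r\ge4$, $\delta\ge5$ and $m\ge2$. On the other hand
$$2^m\le r\le\delta-1\le2m+1.$$
Hence $m=2$, $r=4$, and $(n,c)$ is one of $(9,5)$, $(10,5)$, $(11,6)$.

The last pair is excluded by Proposition \ref{eleven}. For the other two, $\P(\ker Q_p)$ has dimension $N-8=\delta+1$, and it contains $\Sigma_p$ by \eqref{entry}. By Remark \ref{span}, $X$ is as in Theorem \ref{russo}(c).

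Conversely, the ten quadrics of $S^{10}$ map $\P^{15}$ onto a smooth quadric in $\P^9$, with fibres $\P^7$ (see \cite{ESB}). A hyperplane still dominates this quadric. Since $S^{10}$ is linearly normal, the quadrics of a hyperplane section are the restrictions of these ten. So in both cases the relations are generated by one quadratic form.
\end{proof}

\begin{Remk}
\begin{itemize}
\item[(a)] For $n\ge2c-1$, the map $\mu$ is injective precisely when $X$ is not one of the two exceptions. Thus the theorem of De Oliveira and Langdon cannot extend verbatim to all manifolds in this range.
\item[(b)] The condition $SX=\P^N$ alone does not suffice in (ii). It holds for $\P^1\times\P^c\subset\P^{2c+1}$, whose $\binom{c+1}2$ quadrics satisfy the Pl\"ucker relations when $c\ge3$. We do not know whether the logarithmic term can be replaced by a constant.
\end{itemize}
\end{Remk}

We close with the manifolds that lie on the largest numbers of quadrics.

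\begin{Coro}\label{count}
If $n\ge2c-1$, then $\dim I_2\le2c-2$, unless $X$ is projectively equivalent to one of the following:
\begin{itemize}
\item[(i)] $S^{10}\subset\P^{15}$ or its general hyperplane section, with $\dim I_2=2c$;
\item[(ii)] a quadric hypersurface, $\P^1\times\P^2\subset\P^5$, $\mathbb G(1,4)\subset\P^9$ or its general hyperplane section, with $\dim I_2=2c-1$.
\end{itemize}
Under the hypotheses of Theorem \ref{main}(ii), we have $\dim I_2\le2c-1$.
\end{Coro}

\begin{proof}
By Theorem \ref{main} we may assume that the quadrics are algebraically independent. For general $p$ the map $Q\mapsto Q(p,\cdot)$ is then injective on $I_2$. So the common kernel $D\subset V$ of the forms $Q(p,\cdot)$ has codimension $\dim I_2$.

Whenever $p=x+y$ with $x,y\in X$, the space $D$ contains $T_x\cap T_y$ and $x-y$. For general $x,y$ we have $\dim(T_x\cap T_y)=\delta$ and $y\notin T_x$. Thus $\dim D\ge\delta+1$, that is,
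$$\dim I_2\le N-\delta=2c-1.$$
If equality holds, $\Sigma_p$ lies in $\P(D+\langle p\rangle)$, which has dimension at most $\delta+1$. For $n\ge2c-1$, either $c=1$ and $X$ is a quadric, or Remark \ref{span} and Theorem \ref{russo} apply. The manifolds in (a) and (b) of that theorem lie on $3$ and $5$ independent quadrics respectively.
\end{proof}

\begin{Ex}[Codimension sixteen]
Let $c=16$. Castelnuovo's bound allows $136$ independent quadrics, and Landsberg's range begins at $n=46$. By the results above:
\begin{itemize}
\item[(i)] if $n\ge31$, then $\mu$ is injective and $\dim I_2\le30$;
\item[(ii)] if $n\ge24$ and $SX=\P^N$, then $\mu$ is injective and $\dim I_2\le31$.
\end{itemize}
\end{Ex}

\end{document}
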